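# Near-Linear Time Tuning of Covariance Smoothers for Sparse Functional Data, with an Oracle Inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

The FACEs covariance smoother of Xiao, Li, Checkley and Crainiceanu is tuned by iGCV, an approximation to leave-one-subject-out cross validation. With $n$ subjects, $m$ observations per subject and $c$ marginal basis functions, their formula has set-up cost $O(nm^2c^4+nm^4c^2+c^6+m^6)$ and costs $O(nc^4)$ per candidate smoothing parameter. We minimize an unbiased randomization of iGCV over the whole half-line in $\tilde O(nm^4+c^3)$ operations, or $\tilde O(nm^3+c^3)$ when subject leverages are small. For general weights, evaluating iGCV itself this quickly to high accuracy would give a fast triangle detection algorithm. We prove that the randomized criterion, iGCV and exact cross validation all satisfy the same finite-sample oracle inequality, with leading constant tending to one. For bounded $m$, the inequality for the first two criteria extends to weights and a mean estimated from the same data.

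## 1 Introduction

Principal component analysis of sparse functional data usually starts by smoothing products of residuals. Products from one subject are dependent, which affects both how they should be weighted and how the amount of smoothing should be chosen. Xiao et al. (2016) deal with both issues through a weighted penalized spline, called FACEs. Their main result, Proposition 2, is a formula for the tuning criterion iGCV. If there are $K\asymp c^2$ coefficients and $M\asymp m^2$ products per subject, it costs $O(nK^2)$ per smoothing parameter after a set-up of $O(nMK^2+nM^2K+K^3+M^3)$.

Li et al. (2020) extend the formula to multivariate data, again at cost $O(nK^2)$ per evaluation, and Pai et al. (2026) adapt it to longitudinal functional data. The general method of Wood (2024) costs $O(nMK^2)$ per step. Yun and Panaretos (2025) use Krylov methods to speed up the unweighted fit.

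On the statistical side, Xiao (2020) gives convergence rates for penalized spline covariance estimators. The closest result on tuning is that of Xu and Huang (2012). They show that leave-one-subject-out cross validation and its approximation track the loss, for predetermined weights and a nonrandom smoothing parameter. In FACEs both depend on the data.

This paper makes two contributions. First, we reduce the cost of the entire tuning problem to $\tilde O(n+K^{3/2})$ for bounded $m$, and give evidence that an exact formula cannot do the same. Second, we prove that the selected estimator is nearly as accurate as one that knows the best smoothing parameter and, for bounded $m$, the true mean and weights.

Randomized GCV is due to Girard (1989) and Hutchinson (1989). Girard (1991) proved its optimality for independent errors, and Nobel et al. (2024) randomize leave-one-observation-out criteria. We attach one random sign to each subject, as in the wild cluster bootstrap (Cameron et al., 2008); see also the resampling penalties of Arlot (2009). Other borrowed ideas are credited where they are used. All proofs are in the Appendix.

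## 2 Model

Subject $i$ is observed at times $t_{i1},\dots,t_{im_i}\in[0,1]$, where $m_i\le m$. Given the times, the vectors $y_i$ are independent and Gaussian, with means $\{f(t_{ij})\}_j$ and covariances
$$V_i=\{C(t_{ij},t_{ik})\}_{j,k}+\sigma^2I .$$
The covariance function $C$ is bounded and $\sigma^2>0$. We condition on the times except in Lemma 3 and Corollary 1.

Subtracting a mean function gives residuals $r_{ij}$ and raw covariances $z_i=(r_{ij}r_{ik})_{j\le k}$. Stack these into $z\in\mathbb R^N$, and put $M=m(m+1)/2$ and $\ell=\log N$. For a centered Gaussian vector with covariance $V$, the raw covariances have covariance matrix $\Sigma(V)$ with entries
$$\Sigma(V)_{jk,j'k'}=V_{jj'}V_{kk'}+V_{jk'}V_{kj'}$$
(Xiao et al., 2016, Proposition 1).

## 3 Method

Let $b(t)$ be the vector of $c$ cubic B-splines on equally spaced knots. Let $H(t,t')=b(t)^T\Theta b(t')$ with $\Theta$ symmetric. The parameter $\alpha=(\operatorname{vech}\Theta,s)$, where $s$ represents $\sigma^2$, has dimension $K=c(c+1)/2+1$. Define $X_i$ and $Q$ by
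$$(X_i\alpha)_{jk}=H(t_{ij},t_{ik})+s1_{\{j=k\}},\qquad \alpha^TQ\alpha=\|\Theta D\|_F^2,$$
where $D$ is the second difference matrix. Stack the $X_i$ into $X$, which we assume has full column rank.

The weight matrix $W=\operatorname{blockdiag}(W_i)$ is scaled so that $\kappa^{-1}I\preceq W\preceq I$, with $\kappa$ its condition number. This only rescales the smoothing parameter $\lambda$. The estimator and smoother matrix are
$$\hat\alpha=A_\lambda^{-1}X^TWz,\qquad S=XA_\lambda^{-1}X^TW,\qquad A_\lambda=X^TWX+\lambda Q .$$
At $\lambda=\infty$ we take limits. The largest subject leverage is
$$h=\max_i\|X_i(X^TX)^{-1}X_i^T\|\in[1/n,1].$$

FACEs first uses $W=I$. From the fitted matrices $\hat V_i$ it then forms, for a fixed $\beta\in(0,1)$,
$$W_i^{-1}\propto(1-\beta)\Sigma(\hat V_i)+\beta\operatorname{diag}\Sigma(\hat V_i).\tag{1}$$

We count arithmetic operations and charge $O(m^3)$ for an $m\times m$ eigendecomposition. The notation $\tilde O$ hides powers of $\log(N\kappa/\gamma)$, where $\gamma\in(0,1/2]$ is the numerical tolerance.

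### 3.1 Estimation

The weights (1) can be applied without forming an $M\times M$ matrix. Write $G\approx_\gamma B$ if $G$ is symmetric and $(1-\gamma)B\preceq G\preceq(1+\gamma)B$.

**Lemma 1.** *Suppose that the $\hat V_i$ are positive semidefinite and that all their diagonal entries are positive and within a constant ratio. Then (1) has $\kappa=O(m^2)$, and a matrix $W_i'\approx_\gamma W_i$ can be applied to a vector in $O(m^3\log(1/\gamma))$ operations.*

In general, let $\tau\ge M$ bound the cost of applying one $W_i$, exactly or as in Lemma 1. Let $\eta\le1$ be a known number such that $X_i^TW_iX_i\preceq\eta A_0$ for all $i$. Both $\eta=1$ and $\eta=\min(1,\kappa h)$ are always valid. Put
$$\mathcal T=n\tau(1+\eta\sqrt\kappa)+\sqrt\kappa K+K^{3/2}.$$

**Lemma 2.** *After one random draw, which succeeds with probability at least $1-1/N$, the following holds for every finite $\lambda\ge0$. A matrix $G\approx_\gamma A_\lambda^{-1}$ can be set up and applied to a vector in $\tilde O(\mathcal T)$ operations.*

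The weights couple distant spline coefficients, so $A_\lambda$ may be dense. We precondition it with a subsample of subjects, a standard device in randomized linear algebra (e.g., Cohen et al., 2015). The subsample is in turn preconditioned by its unweighted version, which couples only neighbouring coefficients.

### 3.2 Selection of the smoothing parameter

Let $e=z-Sz$, let $S_{ij}$ be the subject blocks of $S$, and let $S_d=\operatorname{blockdiag}(S_{ii})$. The criteria of Xiao et al. (2016) are
$$\mathrm{iCV}=\|(I-S_d)^{-1}e\|^2,\qquad \mathrm{iGCV}=\|e\|^2+2e^TS_de .$$
Draw independent uniform signs $\xi_1,\dots,\xi_n$, independently of the data and the weights. Put $\Xi=\operatorname{blockdiag}(\xi_iI)$ and define
$$\mathrm{rGCV}=\|e\|^2+2e^T\Xi S\Xi e .\tag{2}$$
Since $E\xi_i\xi_j=1_{\{i=j\}}$, the mean of (2) over the signs is exactly iGCV. One evaluation takes two linear solves, and one draw of the signs serves for all $\lambda$.

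**Proposition 1.** *On the event of Lemma 2, the following hold for every $z$.*

*(a) At any finite $\lambda$, rGCV can be evaluated within $\gamma\|z\|^2$ in $\tilde O(\mathcal T)$ operations.*

*(b) Suppose that a number $0<\chi\le\min\{1,\lambda_{\min}(X^TX)\}$ is given, and let $\tilde O$ also hide powers of $\log(1/\chi)$. In $\tilde O(\mathcal T)$ operations one can construct a piecewise polynomial $g$ with*
$$\sup_{\lambda\in[0,\infty]}|g(\lambda)-\mathrm{rGCV}(\lambda)|\le\gamma\|z\|^2,$$
*and find $\hat\lambda$ with $\mathrm{rGCV}(\hat\lambda)\le\min_{[0,\infty]}\mathrm{rGCV}+\gamma\|z\|^2$. Each evaluation of $g$ costs $\tilde O(1)$.*

**Algorithm 1 (tuning).**

1. Draw the signs and the subsample of Lemma 2.
2. Cover the range of $\lambda$ specified in Section A.3 by intervals $[x,2x]$.
3. Evaluate (2) at $O(\log(\kappa/\gamma))$ Chebyshev nodes of each interval, and interpolate.
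4. Minimize the interpolant and fit at the minimizer.

Under Lemma 1, $\tau=\tilde O(m^3)$ and $\sqrt\kappa K=O(m^3+c^3)$. This gives the following costs.

| Method | Set-up | Each $\lambda$ |
|---|---|---|
| Xiao et al. (2016) | $O(nm^2c^4+nm^4c^2+c^6+m^6)$ | $O(nc^4)$ |
| Algorithm 1, weights (1) | $\tilde O(nm^4+c^3)$ | $\tilde O(1)$ |
| Algorithm 1, weights (1), $\eta\sqrt\kappa\le1$ | $\tilde O(nm^3+c^3)$ | $\tilde O(1)$ |
| Algorithm 1, $W=I$ | $\tilde O(nm^2+c^3)$ | $\tilde O(1)$ |

For comparison, $nm^3+c^3$ is the usual cost of inverting the $\hat V_i$ for curve prediction and diagonalizing $\hat\Theta$ for principal components.

### 3.3 The cost of exact evaluation

Each row of $X$ has $O(1)$ nonzero entries. With explicit weights, one can therefore invert $A_\lambda$ and evaluate iGCV exactly in $O(nM^2+K^3)$ operations. The next result is an obstacle to matching Proposition 1(a) for iGCV itself. It adapts the reduction of Musco et al. (2018) from triangle detection to the trace of an inverse.

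**Proposition 2.** *Suppose that an algorithm evaluates $\mathrm{iGCV}(0)$ within $n^{-35}$ whenever $m\le4$, $\kappa\le3$ and all residuals lie in $\{0,\pm1\}$. Then one can decide whether a graph with $p$ vertices and $q$ edges contains a triangle using two calls with $K=O(p)$ and $n=O(p+q)$, and $O(p+q)$ further operations.*

A bound of $\tilde O(\mathcal T)$ for iGCV with general weights would thus detect triangles in $\tilde O(q+p^{3/2})$ operations. We know of no such algorithm. The standard bound is $O(q^{2\omega/(\omega+1)})$, where $\omega\ge2$ is the matrix multiplication exponent (Alon et al., 1997).

## 4 Statistical Accuracy

### 4.1 Fixed weights

Suppose first that $W$ and the subtracted mean function are nonrandom. By conditioning, this includes estimates from held-out subjects. Put $\mu=Ez$, $\varepsilon=z-\mu$ and $\Sigma=\operatorname{cov}(z)$. The loss is
$$L(\lambda)=\|Sz-\mu\|^2 .$$
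If the true mean is subtracted, $\mu$ has entries $C(t_{ij},t_{ik})+\sigma^21_{\{j=k\}}$. Let $\nu=1$ if $W=I$, and otherwise let $\nu$ be the condition number of $\Sigma$. Define
$$v=\max\Big\{\kappa\|W^{1/2}\Sigma W^{1/2}\|,\ \max_iE\|z_i\|^2\Big\},\qquad \zeta=(\kappa^2+\nu)h .$$
Call $\hat\lambda$ a *near-minimizer* of a criterion $G$ if $G(\hat\lambda)\le\min_{[0,\infty]}G+\|z\|^2/N$. Algorithm 1 with $\gamma=1/N$ returns one for rGCV.

**Proposition 3.** *There is an absolute constant $a$ with the following property. Let $\ell^a\sqrt\zeta\le\delta\le1/2$. With probability at least $1-1/N$, for each $G\in\{\mathrm{rGCV},\mathrm{iGCV},\mathrm{iCV}\}$,*
$$\big|G(\lambda)-\|\varepsilon\|^2-L(\lambda)\big|\le\delta L(\lambda)+\ell^av/\delta\quad\text{for all }\lambda\in[0,\infty],\tag{3}$$
*and every near-minimizer of $G$ satisfies*
$$L(\hat\lambda)\le(1+4\delta)\min_{\lambda\in[0,\infty]}L(\lambda)+\ell^av/\delta .\tag{4}$$

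No smoothness of $C$ is required. The leverage condition can be checked under random sampling.

**Lemma 3.** *Let $2\le m_i\asymp m$, and let the $t_{ij}$ be independent with a common density bounded above and away from zero. If $\ell^3(1/n+K/N)$ is below a sufficiently small constant, then with probability at least $1-1/N$,*
$$h=O\Big(\frac1n+\frac{\ell^2K}N\Big),\qquad \frac NK\|\Theta\|_F^2+\frac nc s^2=O(\|X\alpha\|^2)\ \text{ uniformly in }\alpha .$$

Suppose that the true mean is subtracted, and let $W^*$ denote (1) at the true $V_i$. From $\sigma^4I\preceq\Sigma(V_i)\preceq2\|V_i\|^2I$ (Section A.2), the quantities $\kappa$, $\nu$ and $v$ are $O(m^2)$ for both $I$ and $W^*$. The remainder for the mean squared error $L/N$ is therefore $O\{\ell^a/(\delta n)\}$.

For $W=I$ we have $\zeta=2h$, so both sparse and dense sampling are covered. For $W^*$ we have $\zeta=O\{(m^4+\ell^2m^2K)/n\}$. With $K\asymp(nm^2)^{1/3}$, we can let $\delta\to0$ for all $m$ up to $n^{1/4}$ divided by a power of $\log n$. Up to logarithms, this is the whole range in which the first term dominates the rate $(nm^2)^{-2/3}+n^{-1}$ for twice differentiable covariances (Zhang and Wang, 2016). In this range $\kappa^{3/2}h\le1$, so the cost is $\tilde O(nm^3+c^3)$.

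### 4.2 Estimated weights and mean

Now let $m$ be bounded. Let $\hat f$ lie in a fixed linear space of bounded functions of dimension at most $K$. Let $\hat H$ be a spline surface as in Section 3, and let $\hat\sigma^2$ be a scalar. These pilot estimates may depend on the data in any way, but not on the signs. For a number $\rho>0$, let $\mathcal E$ be the event
$$\|\hat H-C\|_\infty+|\hat\sigma^2-\sigma^2|\le\rho,\qquad \|\hat f-f\|_\infty\le\rho,\qquad \|\hat f-f\|_\infty^2\le\rho\sqrt{K/N}.\tag{5}$$

Form $\hat z$ with $\hat f$, and form $\hat W$ from (1) with $(\hat H,\hat\sigma^2)$. Let $\hat L(\lambda)=\|\hat S\hat z-\mu\|^2$, where $\mu$ holds the true covariances. Let $L^*(\lambda)$ be the loss of the estimator that uses the true mean and $W^*$.

**Proposition 4.** *There is a constant $a$, depending only on $m,\sigma^2,\|C\|_\infty$ and $\beta$, with the following property. Let $\ell^a(\sqrt h+\rho)\le\delta\le1/2$. With probability at least $P(\mathcal E)-2/N$, every near-minimizer of rGCV or iGCV computed from $(\hat z,\hat W)$ satisfies*
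$$\hat L(\hat\lambda)\le(1+4\delta)\min_{\lambda\in[0,\infty]}L^*(\lambda)+\ell^a(\delta^{-1}+\rho K).$$
*The same holds with $\hat W=W^*=I$, and then the first condition in (5) is not needed.*

The first stage of FACEs is an adequate pilot, which gives a guarantee for the complete procedure.

**Corollary 1.** *Assume the design of Lemma 3 with $m$ bounded and $c\asymp n^{1/6}$. Let $C$ be twice continuously differentiable. Suppose that $\hat f$ is as above, with $P(\|\hat f-f\|_\infty\le N^{-1/4})\to1$. Tune both stages by iGCV, or by Algorithm 1 with fresh signs at each stage. Then, with probability tending to one,*
$$\frac{\hat L(\hat\lambda)}N\le\min_{\lambda\in[0,\infty]}\frac{L^*(\lambda)}N+\tilde O(n^{-5/6}),\qquad \min_\lambda\frac{L^*(\lambda)}N=\tilde O(n^{-2/3}).$$
*Given the residuals, the version using Algorithm 1 takes $\tilde O(n)$ operations.*

## 5 Discussion

The costly part of iGCV is the block diagonal of the smoother matrix. One vector of subject-level signs replaces it, and the error this introduces obeys the same bound as the sampling error already present in cross validation.

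The results have several limits. Proposition 4 assumes bounded $m$, so for growing $m$ we cover only nonrandom or held-out pilots. The weighted estimator is not covered beyond $m\approx n^{1/4}$. Proposition 2 is a reduction rather than an unconditional lower bound, and its weights need not have the form (1). We do not know whether $K^{3/2}$ can be reduced to $K$. Finally, the logarithmic factors are not optimized, and we make no claim about running times for small $c$.

## Appendix: Proofs

### A.1 Preliminaries

We use four standard results.

**(T1) Chebyshev iteration** (Saad, 2003). If $0\prec B\preceq A\preceq kB$, then a fixed matrix $G\approx_\gamma A^{-1}$ can be applied using $O(\sqrt k\log(1/\gamma))$ applications of $A$ and $B^{-1}$.

**(T2) Nested dissection** (George, 1973). Let a positive definite matrix be indexed by points of a $c\times c$ grid and couple only points at bounded distance. After reordering, its Cholesky factor has $O(c^2\log c)$ nonzero entries and costs $O(c^3)$ operations.

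**(T3) Matrix Chernoff bound** (Tropp, 2012). Let $Y_i$ be independent $K\times K$ matrices with $0\preceq Y_i\preceq u\bar Y$, where $\bar Y=\sum EY_i$. Then $\sum Y_i\approx_{1/2}\bar Y$ except with probability at most $2Ke^{-1/(10u)}$.

**(T4) Hypercontractivity** (O'Donnell, 2014). Let $P$ be a vector of polynomials of degree at most $d$ in independent standard Gaussians and uniform signs. For $p\ge2$,
$$(E\|P\|^p)^{1/p}\le(p-1)^{d/2}(E\|P\|^2)^{1/2}.$$

Write $x\lesssim y$ if $x\le\ell^{O(1)}y$. Taking $p\asymp\ell$ in (T4) shows that, for bounded $d$, $\|P\|^2\lesssim E\|P\|^2$ except with probability $N^{-10}$.

Let $s_1,\dots,s_K\ge0$ be the eigenvalues of $A_0^{-1/2}QA_0^{-1/2}$, and put $d_k(\lambda)=(1+\lambda s_k)^{-1}$. For a fixed matrix $U$ with orthonormal columns,
$$S=W^{-1/2}U\operatorname{diag}\{d_k(\lambda)\}U^TW^{1/2}.\tag{6}$$
Hence $\|S\|$ and $\|I-S\|$ are at most $\sqrt\kappa$. Changing every $d_k$ by at most $t$ changes $S$ by at most $\sqrt\kappa t$ in norm. Changing $S$ by $t\le1$ in norm changes rGCV and iGCV by $O(\kappa t\|z\|^2)$.

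### A.2 Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Write $V=\hat V_i$ and $V_0=\operatorname{diag}V$. A positive semidefinite matrix $B$ of order at most $M$ satisfies $B\preceq M\operatorname{diag}B$. So the right side of (1) lies between $\beta\operatorname{diag}\Sigma(V)$ and $M\operatorname{diag}\Sigma(V)$. Since $V_{jk}^2\le V_{jj}V_{kk}$,
$$\Sigma(V_0)\preceq\operatorname{diag}\Sigma(V)\preceq2\Sigma(V_0).\tag{7}$$
This gives $\kappa=O(M)$.

Associate with $x=(x_{jk})_{j\le k}$ the symmetric matrix $F$ with $F_{jj}=x_{jj}$ and $F_{jk}=x_{jk}/2$. Then $\Sigma(V)x$ is the upper triangle of $2VFV$, which costs $O(m^3)$. Also $x^T\Sigma(V)x=2\operatorname{tr}(FVFV)$ and $\|x\|^2/2\le\|F\|_F^2\le\|x\|^2$. These give the eigenvalue bounds used in Section 4.1.

By (7), the right side of (1) lies between $B$ and $2B$, where $B=(1-\beta)\Sigma(V)+\beta\Sigma(V_0)$. Applying $B^{-1}$ amounts to solving
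$$(1-\beta)VFV+\beta V_0FV_0=Y.$$
Choose $J$ with $J^TV_0J=I$ and $J^TVJ=\Lambda$ diagonal, and put $F=JF'J^T$. The equation becomes $(1-\beta)\Lambda F'\Lambda+\beta F'=J^TYJ$, which is solved entrywise. The cost is $O(m^3)$, and (T1) finishes the proof. ∎

*Proof of Lemma 2.* Summing the defining inequalities for $\eta$ gives $\eta\ge1/n$. Include each subject in a set $\mathcal I$ independently with probability $p=\min(1,40\eta\ell)$. Define
$$A'_\lambda=p^{-1}\sum_{i\in\mathcal I}X_i^TW_iX_i+\lambda Q,\qquad A''_\lambda=p^{-1}\sum_{i\in\mathcal I}X_i^TX_i+\lambda Q .$$
By (T3) and the scalar Chernoff bound, with probability at least $1-1/N$ we have $A_0'\approx_{1/2}A_0$ and $|\mathcal I|\le2pn$. Then, for all $\lambda$,
$$A_\lambda'\approx_{1/2}A_\lambda,\qquad \kappa^{-1}A''_\lambda\preceq A'_\lambda\preceq A''_\lambda .$$

A row of $X$ involves a $4\times4$ block of $\Theta$, and a second difference involves three adjacent entries. Folding indices onto the lower triangle does not increase their distance in the maximum norm. So, apart from the coordinate $s$, the matrix $A''_\lambda$ satisfies (T2). Eliminating $s$ last, we form and factor it in $O(N+c^3)$ operations. Each solve then costs $O(K\log K)$.

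By (T1), an operator $\approx_{1/2}(A'_\lambda)^{-1}$ can be applied in $O\{\sqrt\kappa(pn\tau+K\log K)\}$ operations. Use it as the preconditioner in (T1) for $A_\lambda$, each application of which costs $O(n\tau+K)$. This takes $O(\log(1/\gamma))$ outer iterations.

If only $W'\approx_{\gamma/3}W$ can be applied, run the argument with $W'$ and tolerance $\gamma/3$. This changes $\kappa$ and $\eta$ by constant factors, and $A_\lambda$ by a relative error of at most $\gamma/3$. ∎

### A.3 Proof of Proposition 1

We have $\|XA_\lambda^{-1}X^T\|\le\kappa$. Relative errors $\gamma'$ in $A_\lambda^{-1}$ and $W$ therefore change $S$ by $O(\kappa\gamma')$ and rGCV by $O(\kappa^2\gamma'\|z\|^2)$. Part (a) follows from Lemma 2.

For (b), note that $Q\preceq32I$ and $(\chi/\kappa)I\preceq A_0\preceq2NI$. On symmetric matrices, the penalty is the quadratic form of $(DD^T\otimes I+I\otimes DD^T)/2$, which leaves that subspace invariant. The nonzero eigenvalues of $DD^T$ are at least a constant times $c^{-4}$. By the min-max principle, the nonzero $s_k$ lie in $[s_-,s_+]$, where $s_-\asymp(Nc^4)^{-1}$ and $s_+=32\kappa/\chi$.

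Let $\gamma'$ be a small constant times $\gamma\kappa^{-2}$. Outside
$$[\gamma'/s_+,\ 1/(\gamma's_-)],$$
each $d_k$ is within $\gamma'$ of its limit at $0$ or at $\infty$. So $g$ can be taken constant on each of the two outer ranges. The middle range is covered by $\tilde O(1)$ intervals $[x,2x]$.

Extend (2) to complex $\lambda$, reading $\|e\|^2$ as $e^Te$. For $\operatorname{Re}\lambda\ge0$, both $|d_k|$ and $|1-d_k|$ are at most one. By (6), rGCV is analytic there and bounded by $3\kappa^{3/2}\|z\|^2$.

This half-plane contains the disc with center and radius $3x/2$. By Cauchy's estimate, the Taylor polynomial of degree $d$ at $3x/2$ has error $O(3^{-d}\kappa^{3/2}\|z\|^2)$ on $[x,2x]$. Chebyshev interpolation multiplies this error, and the errors at the nodes, by $O(\log d)$. Thus $d=O(\log(\kappa/\gamma))$ suffices, and $g$ needs $\tilde O(1)$ calls to (a).

Finally, each polynomial piece is minimized to the required tolerance by bisection, first on its value and then on its argument, using Sturm sequences to test for roots. This takes a number of operations polynomial in $d$ and $\log(\kappa/\gamma)$. Reducing $\gamma$ by a constant factor completes the proof. ∎

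### A.4 Proof of Proposition 2

By taking three copies of the vertex set, we may assume that the graph is tripartite. Take $c=6\lceil\sqrt p\rceil$ sites $x_1,\dots,x_c$ with nonsingular B-spline collocation matrix. At $\lambda=0$ the smoother is invariant under reparametrization, so we use the parameters $\Phi_{jk}=H(x_j,x_k)$, $j\le k$, and $s$.

Split the sites into six equal groups and give each part of the graph two groups. Represent its vertices by distinct cells $\{j,k\}$ with one site in each of these groups. Adjacent vertices then use four distinct sites. Create the following subjects.

1. For every $j<k$, two subjects at $(x_j,x_k)$, with residuals $(1,1)$ and $(1,-1)$ and identity weights.
2. One subject at $(x_1,x_1)$, with zero residuals and identity weights. It identifies $s$, so $X$ has full column rank.
3. For every edge, one subject at the four sites of its endpoints, with zero residuals. Its weight matrix is the identity, plus a symmetric pair of entries $\theta$ linking the raw covariances of the two endpoint cells.

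The matrix $A_0$ splits into two blocks. The block for the $\Phi_{jj}$ and $s$, and its contribution to iGCV, do not depend on $\theta$. The block for the off-diagonal cells is $\Gamma+\theta\mathcal A$. Here $\mathcal A$ is the adjacency matrix padded with zeros, and $\Gamma$ is a known diagonal matrix with entries in $[2,n]$.

On these cells $X^TWz=0$, so their fitted values vanish. The corresponding entries of $e$ are $\pm1$ for subjects of type 1 and zero for type 3. Hence
$$\tfrac14(\mathrm{iGCV}_\theta-\mathrm{iGCV}_0)=\operatorname{tr}(\Gamma+\theta\mathcal A)^{-1}-\operatorname{tr}\Gamma^{-1}=\sum_{k\ge1}(-\theta)^k\operatorname{tr}\{\Gamma^{-1}(\mathcal A\Gamma^{-1})^k\}.$$

Take $\theta=n^{-10}$. The term $k=1$ is zero. The term $k=2$ is a sum over edges and costs $O(n)$. The term $k=3$ is zero if there is no triangle, and otherwise has absolute value at least $6n^{-34}$. The order and the norm of $\mathcal A$ are at most $n$, so the remaining terms total at most $n^5\theta^4=n^{-35}$. The two calls therefore distinguish the two cases. ∎

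### A.5 Proof of Proposition 3

The starting decomposition follows Li (1986) and Xu and Huang (2012). The hypothesis implies $\zeta\le1/4$. Fix $\lambda$ and put
$$b_0=(I-S)\mu,\quad w=S\varepsilon-b_0,\quad R=EL=\|b_0\|^2+\operatorname{tr}(S\Sigma S^T),\quad S_o=S-S_d .$$
Then $L=\|w\|^2$ and $e=\varepsilon-w$. Let $S_{\cdot j}$ be the $j$th block column of $S$.

*Step 1: matrix bounds.* We have $A_\lambda^{-1}\preceq\kappa(X^TX)^{-1}$ and $X_i^TX_i\preceq hX^TX$. Hence, for all $x$,
$$\|S_{ij}\|\le\kappa h,\qquad \|S_{\cdot j}\|^2\le\kappa^2h\le1,\qquad \|S_{ij}x\|^2\le h\|S_{\cdot j}x\|^2 .\tag{8}$$
From $\Sigma\preceq(v/\kappa)W^{-1}$ and (6), we also have $\Sigma\preceq vI$ and $S\Sigma S^T\preceq vI$.

For independent centered vectors $u_i$,
$$E\Big(\sum_{i\ne j}u_i^TB_{ij}u_j\Big)^2\le2\sum_{i\ne j}E(u_i^TB_{ij}u_j)^2,\tag{9}$$
because terms with different unordered index pairs are uncorrelated. For $u=\varepsilon$ or $u=\Xi\varepsilon$, the right side is at most $2\operatorname{tr}(\Sigma B\Sigma B^T)$.

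*Step 2: loss and risk.* We have
$$L-R=-2b_0^TS\varepsilon+\sum_{i\ne j}\varepsilon_i^T(S^TS)_{ij}\varepsilon_j+\sum_j\big(\|S_{\cdot j}\varepsilon_j\|^2-E\|S_{\cdot j}\varepsilon_j\|^2\big).$$
The first term has variance at most $4vR$. By (9), the second has variance at most $2\operatorname{tr}\{(S\Sigma S^T)^2\}\le2vR$. By (T4) and (8), the third has variance at most
$$81\sum_j(E\|S_{\cdot j}\varepsilon_j\|^2)^2\le81vR.$$
Thus (T4) gives $|L-R|\lesssim\sqrt{vR}$, and so
$$R\lesssim L+v,\qquad L\lesssim R+v .\tag{10}$$

*Step 3: iGCV.* Expanding the criterion gives
$$\mathrm{iGCV}-\|\varepsilon\|^2-L=2\varepsilon^Tb_0-2\varepsilon^TS_o\varepsilon-2\varepsilon^T(S_d+S_d^T)w+2w^TS_dw .$$
The first two terms have second moments $O(vR)$. The last is at most $2\kappa hL$ in absolute value. By (8), $E\|S_d\varepsilon\|^2\le hR$. If $W=I$, then $S_d$ is symmetric. Otherwise,
$$E\|S_d^T\varepsilon\|^2\le\|\Sigma\|\|S_d\|_F^2\le h\|\Sigma\|\|S\|_F^2\le\nu hR .$$
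In both cases $\|S_d\varepsilon\|+\|S_d^T\varepsilon\|\lesssim\sqrt{\zeta R}$. With (10), this yields
$$\big|\mathrm{iGCV}-\|\varepsilon\|^2-L\big|\lesssim\sqrt{v(L+v)}+\sqrt\zeta(L+v).\tag{11}$$

*Step 4: iCV.* Let $y=(I-S_d)^{-1}e$, so that $y=e+S_dy$. Then
$$\mathrm{iCV}-\mathrm{iGCV}=2(S_d^Te)^TS_dy+\|S_dy\|^2 .$$
Since $\|S_d\|\le1/2$, we have $\|S_dy\|\le2\|S_de\|$. By Step 3 and (8), both $\|S_de\|^2$ and $\|S_d^Te\|^2$ are $\lesssim\zeta(L+v)$. So (11) holds for iCV.

*Step 5: rGCV.* We have
$$\mathrm{rGCV}-\mathrm{iGCV}=2(\varepsilon-w)^T\Xi S_o\Xi(\varepsilon-w).$$
By (9), the term $\varepsilon^T\Xi S_o\Xi\varepsilon$ has second moment at most $2vR$. For the other three terms, condition on the data and apply (9) and (T4) to the signs. By (8), their conditional second moments are at most twice the following:
$$\sum_{i,j}(w_i^TS_{ij}\varepsilon_j)^2\le hL\sum_j\|S_{\cdot j}\varepsilon_j\|^2\lesssim hLR,$$
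$$\sum_{i,j}(\varepsilon_i^TS_{ij}w_j)^2\le\max_i\|\varepsilon_i\|^2\sum_j\|S_{\cdot j}w_j\|^2\lesssim vL,$$
$$\sum_{i,j}(w_i^TS_{ij}w_j)^2\le\kappa^2h^2L^2 .$$
So (11) holds for rGCV.

*Step 6: uniformity.* Each $d_k$ is continuous and nonincreasing, and $\sum_kd_k$ varies by at most $K\le N$. Hence there is a nonrandom set of at most $N^4+2$ values of $\lambda$ that approximates every vector $\{d_k(\lambda)\}$ within $N^{-3}$ in each coordinate. A union bound gives (11) on this set for all three criteria.

By Section A.1 and $\|(I-S_d)^{-1}\|\le2$, moving to the approximating value changes $L$ and each criterion by
$$O\{\kappa^{3/2}N^{-3}(\|z\|^2+\|\mu\|^2)\}.$$
This is $\lesssim v$, because $\kappa^2\le1/h\le n$ and $\|z\|^2+\|\mu\|^2\lesssim nv$. So (11) holds on $[0,\infty]$.

The inequality $2\sqrt{xy}\le\delta x+y/\delta$ and the lower bound on $\delta$ now give (3). Comparing (3) at $\hat\lambda$ and at a minimizer of $L$ gives (4), after enlarging $a$. ∎

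### A.6 Proof of Lemma 3

Let $q_i(\alpha)=E\|X_i\alpha\|^2$. Stability and local support of B-splines (Schumaker, 2007) give $\iint H^2\asymp c^{-2}\|\Theta\|_F^2$ and $\int H(t,t)^2dt=O(c^{-1}\|\Theta\|_F^2)$. Therefore
$$q_i(\alpha)\asymp\frac{m^2}{c^2}\|\Theta\|_F^2+m\int\{H(t,t)+s\}^2dt,\qquad s^2=O\Big(\frac1m+\frac c{m^2}\Big)q_i(\alpha).\tag{12}$$

Let $B_i$ have rows $b(t_{ij})^T$. Its entries are nonnegative and its rows sum to one, so $\|B_i\|^2$ is at most its largest column sum. By a binomial tail bound, this is $O(m/c+\ell)$ on an event $\mathcal F_i$ of probability at least $1-N^{-9}$. On that event, (12) gives
$$\|X_i\alpha\|^2\le2\|B_i\|^4\|\Theta\|_F^2+2ms^2=O(1+\ell^2c^2/m^2)\,q_i(\alpha).$$

Put $Y_i=1_{\mathcal F_i}X_i^TX_i$. We have $\|X_i\|^2\le2N$, and (12) gives $\|\alpha\|^2=O(N)q_i(\alpha)$. Hence $\alpha^T(EY_i)\alpha\asymp q_i(\alpha)$. The forms $q_i$ are mutually comparable, so (T3) applies with $u=O(1/n+\ell^2K/N)$. On its event, intersected with all the $\mathcal F_i$, we have $\|X\alpha\|^2\asymp\sum_iq_i(\alpha)$. Both claims follow. ∎

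### A.7 Proof of Proposition 4

In this proof, symbols without hats refer to the true mean and $W=W^*$. In particular, $\alpha$ is the resulting estimate and $L=L^*$. Scale $\hat W$ by the same factor as $W$, and work on $\mathcal E$. For small $\rho$, the weights (1) are Lipschitz in the pilot. So $\|\hat W-W\|=O(\rho)$, and $\kappa,\nu,v$ are $O(1)$.

Let $\Pi$ be the orthogonal projection onto the range of $X$, and put $T=XA_\lambda^{-1}X^T=\Pi T\Pi$. Both $T$ and $\hat T$ have bounded norm, and $\hat T-T=-\hat T(\hat W-W)T$ has norm $O(\rho)$.

*Step 1: bounds that do not involve $\lambda$.* We claim that, for $\Psi\in\{I,\Xi\}$,
$$\|\Pi\Psi\varepsilon\|+\|\Pi\Psi W\varepsilon\|\lesssim\sqrt K,\tag{13}$$
$$\|\Pi\Psi(\hat W-W)\varepsilon\|+\|\Pi\Psi(\hat z-z)\|+\|\Pi\Psi\hat W(\hat z-z)\|\lesssim\rho\sqrt K .\tag{14}$$
Bound (13) follows from (T4). For (14), put $\Delta_{ij}=(\hat f-f)(t_{ij})$. Then
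$$(\hat z-z)_{ijk}=-r_{ij}\Delta_{ik}-r_{ik}\Delta_{ij}+\Delta_{ij}\Delta_{ik}.\tag{15}$$
With probability at least $1-N^{-9}$, all the centered vectors $u_i=(\varepsilon_i,r_i)$ have norm $O(\ell)$.

For any $x$ that does not depend on the signs,
$$E_\xi\|\Pi\Xi x\|^2=\sum_ix_i^T\Pi_{ii}x_i\le K\max_i\|x_i\|^2 .$$
This proves (13) and (14) for $\Psi=\Xi$ in root mean square over the signs, and by (T4) with high probability.

Now let $\Psi=I$. By (5), the last term in (15) contributes a vector of norm at most $\sqrt N\|\hat f-f\|_\infty^2\le\rho\sqrt K$. Each remaining vector in (14) has blocks $F_i(\vartheta)u_i$, where $\vartheta$ is the pilot. The nonrandom matrix functions $F_i$ have norm $O(\rho)$ and a bounded Lipschitz constant.

The admissible pilots form a set of diameter $O(\rho)$ in a normed space of dimension at most $2K$. They therefore have a $\rho N^{-2}$-net of size $e^{O(K\ell)}$. The unit sphere of the range of $X$ has a $1/2$-net of size at most $5^K$.

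Truncate the $u_i$ at norm $O(\ell)$, which shifts their means by at most $N^{-10}$. For fixed net points $\vartheta$ and $x$, Hoeffding's inequality gives
$$\Big|\sum_ix_i^TF_i(\vartheta)u_i\Big|=O(\rho\ell\sqrt t)$$
except with probability $2e^{-t}$, for $t\ge1$. Take $t$ to be a large constant times $K\ell$ and use a union bound. Passing from the net to an arbitrary pilot costs $O(\rho N^{-2}\ell\sqrt n)$. This proves (14).

*Step 2: the fit.* The remaining bounds hold for all $\lambda$ at once, with $\lambda=\infty$ by continuity. Put $J=\sqrt K+\sqrt L$ and $d=X(\hat\alpha-\alpha)$. Subtracting the normal equations gives
$$d=\hat T\{\hat W(\hat z-z)+(\hat W-W)(\varepsilon-w)\}.$$
By (14), $\|d\|\lesssim\rho J$. Since $\hat L=\|w+d\|^2$, it follows that $|\hat L-L|\lesssim\rho J^2$.

*Step 3: the criteria.* With $\hat\varepsilon=\hat z-\mu$,
$$(\|\hat e\|^2-\|\hat\varepsilon\|^2)-(\|e\|^2-\|\varepsilon\|^2)=-2(\hat z-z)^Tw-2(\Pi\hat\varepsilon)^Td+\hat L-L .$$
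Since $w=\Pi w-(I-\Pi)\mu$, the right side is a term free of $\lambda$ plus an error $\lesssim\rho J^2$.

The second term of (2) is $2(\Pi\Xi e)^TT(\Pi\Xi We)$. By (13), both outer factors have norm $\lesssim J$. Moreover,
$$\hat e-e=\hat z-z-d,\qquad \hat W\hat e-We=(\hat W-W)(\varepsilon-w)+\hat W(\hat z-z)-\hat Wd .$$
By (14), passing to the hatted quantities changes each outer factor by $\lesssim\rho J$. It changes $T$ by $O(\rho)$, so the whole term changes by $\lesssim\rho J^2$. For iGCV, average over the signs and use the Cauchy–Schwarz inequality with the root mean square bounds of Step 1.

Combine these bounds with Proposition 3, applied with $\delta/4$. For some $G_0$ free of $\lambda$,
$$|\hat G-G_0-L|+|\hat L-L|\le\delta L/2+\ell^{O(1)}(\delta^{-1}+\rho K).$$
Comparing $\hat\lambda$ with a minimizer of $L$ proves the result. The case $\hat W=W=I$ is identical. ∎

### A.8 Proof of Corollary 1

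Here $N\asymp n$ and $K\asymp n^{1/3}$, and Lemma 3 gives $h\lesssim n^{-2/3}$. There is a symmetric spline $H_0$, with coefficient matrix $\Theta_0$, such that $\|H_0-C\|_\infty=O(c^{-2})$ (Schumaker, 2007). Let $\alpha_0=(\operatorname{vech}\Theta_0,\sigma^2)$. Then $\|X\alpha_0-\mu\|^2=O(Nc^{-4})=O(K)$.

At $\lambda=0$, the smoother is a bounded projection of rank $K$ that fixes $X\alpha_0$. Hence $\min L\le L(0)\lesssim K$ for both $W=I$ and $W=W^*$.

The conditions on $\hat f$ in (5) hold with $\rho$ a constant times $n^{-1/6}$, and with any larger $\rho$. By Proposition 4 with identity weights, the first-stage estimate satisfies $\|X(\hat\alpha-\alpha_0)\|^2\lesssim K$. Lemma 3 then gives
$$\|\hat H-H_0\|_\infty\le\|\hat\Theta-\Theta_0\|_F\lesssim K/\sqrt N\asymp n^{-1/6},\qquad |\hat\sigma^2-\sigma^2|\lesssim\sqrt{cK/n}\asymp n^{-1/4}.$$

So (5) holds with $\rho=\tilde O(n^{-1/6})$. Apply Proposition 4 to the second stage with $\delta=\ell^a(\sqrt h+\rho)$. Each of $\delta\min L^*$, $\delta^{-1}$ and $\rho K$ is $\tilde O(n^{1/6})$. Dividing by $N$ gives the stated inequality. The cost follows from Lemma 1 and Proposition 1 with $\eta=1$, with $\chi$ supplied by Lemma 3. ∎
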